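\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\T}{\mathsf T}
\newcommand{\I}{\mathsf I}
\newcommand{\q}{\mathsf q}
\newcommand{\NT}{\mathbf N}
\newcommand{\VT}{\mathbf V}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Quantitative Oppenheim for generic $S$-arithmetic forms]{An elementary proof of the quantitative Oppenheim theorem for generic $S$-arithmetic quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han proved that for almost every isotropic $S$-arithmetic quadratic form of rank $3$ or $4$, the number of $S$-integral vectors in an expanding region with values in a given interval is asymptotic to the corresponding volume. We give a short, self-contained proof, valid in every rank $n\ge3$, which does not use the space of lattices. We weight each vector by a partial derivative of the form and average over a compact group of shears. The mean is then a Riemann sum, and the variance is controlled by pairwise independence.
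\end{abstract}

\maketitle

\section{Introduction}

\subsection*{History}
Margulis \cite{Mar} settled the Oppenheim conjecture by showing that an indefinite irrational real quadratic form of rank $n\ge3$ takes a dense set of values on $\ZZ^n$. Dani and Margulis \cite{DM} and Eskin, Margulis and Mozes \cite{EMM} went on to find the asymptotic number of integral vectors with values in a fixed interval. In signatures $(2,1)$ and $(2,2)$ their formula fails for some irrational forms, but it remains true almost everywhere \cite{EMM}.

The $S$-arithmetic density theorem is due to Borel and Prasad \cite{BP}, and the counting theorem to Han, Lim and Mallahi-Karai \cite{HLM}. Han \cite{Han} then obtained the almost everywhere statement in ranks $3$ and $4$. Our purpose is to give a simple proof of this last result.

\subsection*{Main statement}
Let $S_f$ be a finite set of primes and $S=\{\infty\}\cup S_f$. Put $\QQ_\infty=\RR$ and $\QQ_S=\prod_{p\in S}\QQ_p$. The ring $\ZZ_S=\ZZ[1/p:p\in S_f]$, embedded diagonally, is a lattice in $\QQ_S$ with fundamental domain $D=[0,1)\times\prod_{p\in S_f}\ZZ_p$. Let $\mu=\prod_p\mu_p$ be the usual Haar measure, for which $\mu(D)=1$. A quadratic form on $\QQ_S^n$ is a tuple $\q=(q_p)_{p\in S}$ of forms over the fields $\QQ_p$. Throughout the paper $n\ge3$, and every $q_p$ is nondegenerate and isotropic.

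\medskip
\noindent\textbf{Notation.}
We write $\|v\|_p$ for the maximum norm of the $p$-component of a vector $v$, and set
\[
\|v\|_S=\prod_{p\in S}\|v\|_p,\qquad |x|_S=\prod_{p\in S}|x|_p\quad(x\in\QQ_S).
\]
An \emph{$S$-interval} is a product $\I=\prod_p I_p$ of a bounded open real interval and of balls in $\QQ_p$, $p\in S_f$.

A set $\Omega=\prod_p\Omega_p\subset\QQ_S^n$ is \emph{admissible} if $\Omega_p$ is a compact open neighborhood of $0$ for $p\in S_f$, and $\Omega_\infty=\{v:\phi(v)<1\}$ for a continuous function $\phi$ which is positively homogeneous of degree one and positive away from $0$. This class is stable under invertible linear maps. It contains the sets of \cite{Han}, which are given by positive continuous radial functions: at a finite place such a function has values in $p^{\ZZ}$, so it is locally constant.

For $\T=(T_p)\in\RR_{>0}\times\prod_{p\in S_f}p^{\ZZ}$, let $|\T|=\prod_pT_p$ and
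\[
\tau=\big(T_\infty,(T_p^{-1})_{p\in S_f}\big)\in\QQ_S^\times,\qquad\text{so that}\quad|\tau|_p=T_p\quad(p\in S).
\]
The dilate of $\Omega$ by $\T$ is $\T\Omega=\tau\Omega$. We write $\T\to\infty$ if $\min_pT_p\to\infty$, with no condition on the relative rates, and we always assume that all $T_p\ge1$. Finally,
\[
\NT(\T)=\#\{v\in\ZZ_S^n\cap\T\Omega:\q(v)\in\I\},\qquad
\VT(\T)=\mu^n\{v\in\T\Omega:\q(v)\in\I\}.
\]

\begin{theorem}\label{main}
Let $\q^0$ be a nondegenerate isotropic form on $\QQ_S^n$, $n\ge3$. For Haar almost every $g\in\SL_n(\QQ_S)$, the form $\q=\q^0\circ g$ has the following property. For every admissible $\Omega$ there is a constant $\lambda_{\q,\Omega}\in(0,\infty)$ such that, for every $S$-interval $\I$,
\[
\NT(\T)\sim\VT(\T)\sim\lambda_{\q,\Omega}\,\mu(\I)\,|\T|^{n-2}\qquad\text{as }\T\to\infty.
\]
\end{theorem}

A subset of $\SO(\q^0)\backslash\SL_n(\QQ_S)$ is null for the invariant measure exactly when its preimage is Haar null. Hence the cases $n=3,4$ give \cite[Theorem 1.1]{Han}, with one exceptional set for all $\Omega$ and $\I$. The prime $2$ may belong to $S$.

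The proof in \cite{Han} uses decay of matrix coefficients, integrability of the $\alpha$-function, and the geometry of hyperbolic spaces and buildings. A shorter route to generic results goes through the second moment formula of Rogers \cite{Rog55}. It was found by Athreya and Margulis \cite{AM}, building on Schmidt \cite{SchG}, and developed by Kelmer and Yu \cite{KY}. The work closest to ours is its $S$-arithmetic version, due to Han \cite{HanR}; see also Ghosh and Han \cite{GH}, and Han and Soffer Aranov \cite{HS} for function fields. That route needs the finite invariant measure on the space of lattices, the formulas of Siegel and Rogers for it, and a separate asymptotic formula for $\VT(\T)$. In return it gives error terms and allows shrinking intervals, which we do not consider. For individual real forms of rank $3$ or $4$ satisfying Diophantine conditions, see \cite{EMM2,Kim,KO}.

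We also compute a second moment, but only over the shears
\[
u_\theta(x,y)=(x+\theta\cdot y,\,y),\qquad x\in\QQ_S,\quad y,\theta\in\QQ_S^{n-1}.
\]
Averaging over sheared lattices is familiar from proofs of the Minkowski--Hlawka theorem, such as \cite{Rog47}. The pairwise independence of the linear forms $\theta\cdot y$ modulo integers is a standard tool of metric Diophantine approximation; see Schmidt \cite{SchD} and Sprind\v zuk \cite[Chapter 1]{Spr}.

These tools cannot be applied directly to $\NT(\T)$, because its mean over the shears can be wrong. For example, take $S=\{\infty\}$, $\q=x^2-y_1y_2$ and $\I=(-\varepsilon,\varepsilon)$. The lines parallel to the $x$-axis with $y_2=0$ are tangent to the cone $\q=0$. They contribute about $\sqrt\varepsilon\,T$ to the mean, while the volume is about $\varepsilon T$. We therefore give $v$ a weight comparable to $|\partial_1\q(v)|_S/\|v\|_S$. The weight suppresses the tangencies, and its numerator is the Jacobian of $x\mapsto\q(x,y)$. As a result, one application of dominated convergence evaluates both the mean and the volume, at all places at once and without decomposing $\Omega$ into shells.

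Section 2 contains this computation and Section 3 the variance estimate. In Section 4 we remove the weight by adding up finitely many coordinate systems.

\section{Integration along lines}

In this section $\q$ is a form for which $a=\q(e_1)$ lies in $\QQ_S^\times$. Completing the square, we write
\[
\q(x,y)=a(x+b\cdot y)^2+r(y),\qquad\partial_1\q(x,y)=2a(x+b\cdot y),
\]
where $r$ is a nondegenerate (possibly anisotropic) form in $n-1$ variables. On the open set $U=\{v\in\QQ_S^n:\|v\|_S\ne0\}$, define
\[
H_\q(x,y)=\prod_{p\in S}\max\big(|\partial_1\q(x,y)|_p,\|y\|_p\big),\qquad
\omega_\q=\frac{|\partial_1\q|_S}{H_\q}.
\]
Put $\omega_\q=0$ outside $U$. The function $H_\q$ is positive and continuous on $U$, and $0\le\omega_\q\le1$. For $c\in\QQ_S^\times$ we have $H_\q(cv)=|c|_SH_\q(v)$ and $\omega_\q(cv)=\omega_\q(v)$.

For a Borel function $f\ge0$ on $\QQ_S^n$, for $w\in\QQ_S^{n-1}$ with $\|w\|_S\ne0$, and for $\zeta\in\QQ_S$, let
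\[
\Phi_f(w,\zeta)=\sum_{x\in\QQ_S:\ \q(x,w)=\zeta}\frac{f(x,w)}{H_\q(x,w)},\qquad
\nu_\q(f)=\int_{\QQ_S^{n-1}}\Phi_f(w,0)\,dw.
\]
The sum runs over $x=-b\cdot w\pm\sqrt{(\zeta-r(w))/a}$, with a choice of sign at each place, and is empty if some square root does not exist. The squares form an open and closed subgroup of $\QQ_p^\times$, on which the square root has continuous local branches. Thus, if $f$ is continuous,
\begin{equation}\label{cont}
\Phi_f\text{ is continuous at }(w,0)\text{ whenever }r(w)\in\QQ_S^\times.
\end{equation}
The last condition holds for almost every $w$.

\begin{lemma}\label{cone}
The measure $\nu_\q$ is finite on bounded sets and is concentrated on $U$. If $\Omega$ is admissible, then $\nu_\q(\Omega)>0$ and $\nu_\q(\partial\Omega)=0$.
\end{lemma}

\begin{proof}
We have $\Phi_f(w,0)\le2^{|S|}\|w\|_S^{-1}\sup f$, and $\|w\|_S^{-1}$ is locally integrable because $n-1\ge2$. Also $(x,w)\in U$ whenever $\|w\|_S\ne0$. This proves the first assertion.

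A change of variables gives $\nu_\q(cA)=|c|_S^{n-2}\nu_\q(A)$ for $c\in\QQ_S^\times$. The dilates of $\partial\Omega=\{\phi=1\}\times\prod_{p\in S_f}\Omega_p$ at the real place by factors in $[1,2]$ are disjoint and lie in a bounded set. Hence $\nu_\q(\partial\Omega)=0$.

The isotropic vectors of a nondegenerate isotropic form span the space. So at each place there is one with $x+b\cdot w\neq0$, and $-r(w)/a$ is then a nonzero square. This condition is open in $w$, so $\nu_\q\ne0$. By scaling, every neighborhood of $0$ has positive measure.
\end{proof}

Now fix an $S$-interval $\I$ and a function $0\le f\in C_c(\QQ_S^n)$. Implied constants may depend on $n,S,\q,\I,f$. Choose $C_p\ge2$, a power of $p$ if $p\in S_f$, such that $\|v\|_p\le C_p$ on the support of $f$. Set
\[
F_\T(v)=\omega_\q(v)\,\one_\I(\q(v))\,f(v/\tau),\qquad
m_\T(y)=\int_{\QQ_S}F_\T(x,y)\,dx.
\]

\begin{lemma}\label{mean}
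Uniformly in $\T$, $x$ and $y$,
\begin{equation}\label{bounds}
\sum_{k\in\ZZ_S}F_\T(x+k,y)\ll1,\qquad m_\T(y)\ll\prod_{p\in S}\frac1{1+\|y\|_p}.
\end{equation}
Moreover,
\begin{equation}\label{limit}
\lim_{\T\to\infty}|\T|^{2-n}\sum_{y\in\ZZ_S^{n-1}}m_\T(y)
=\lim_{\T\to\infty}|\T|^{2-n}\int_{\QQ_S^n}F_\T(v)\,dv=\mu(\I)\,\nu_\q(f).
\end{equation}
\end{lemma}

\begin{proof}
Let $J_p=\{x\in\QQ_p:q_p(x,y_p)\in I_p\}$. For $x,x'\in J_p$,
\[
a_p(x-x')(x+x'+2b_p\cdot y_p)\in I_p-I_p,
\]
so one of the two brackets is $O(1)$. Fixing $x'$, we see that $J_p$ is covered by two balls of radius $O(1)$. Since $\ZZ_S$ is discrete in $\QQ_S$, the first bound follows.

The $p$-factor of $\omega_\q$ is at most $1$, so its integral over $J_p$ is $O(1)$. This factor is also at most $|\partial_1q_p|_p/\|y\|_p$. The substitution $\zeta=q_p(x,y_p)$ is at most two-to-one and has Jacobian $|\partial_1q_p|_p$, so the same integral is at most $2\mu_p(I_p)/\|y\|_p$. Taking the smaller estimate at each place gives the second bound.

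For $\|y\|_S\ne0$, the same substitution and the homogeneity of $\q$ and $H_\q$ give
\begin{equation}\label{subst}
|\T|\,m_\T(y)=\int_\I\Phi_f(y/\tau,\zeta/\tau^2)\,d\zeta.
\end{equation}
Let $[y]$ be the point of $\ZZ_S^{n-1}$ with $y-[y]\in D^{n-1}$. Each of the two quantities whose limit is taken in \eqref{limit} equals
\[
\int_{\QQ_S^{n-1}}|\T|\,m_\T(y_\T)\,dw,
\]
with $y_\T=[\tau w]$ for the first and $y_\T=\tau w$ for the second. In both cases $\|y_\T-\tau w\|_p\le1$ for all $p$. Hence $y_\T/\tau\to w$, and by \eqref{cont} and \eqref{subst} the integrand tends to $\mu(\I)\Phi_f(w,0)$ for almost every $w$. Also $1+\|y_\T\|_p\ge T_p\|w\|_p$, so the integrand is $O(\|w\|_S^{-1})$ by \eqref{bounds}. It vanishes unless $\|w\|_p\le C_p+1$ for all $p$. Dominated convergence now proves \eqref{limit}.
\end{proof}

\section{Equidistribution for generic shears}

We keep the notation of Section 2. The sum
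\[
X_\T(\theta)=\sum_{v\in\ZZ_S^n}F_\T(u_\theta v)
\]
depends only on $\theta$ modulo $\ZZ_S^{n-1}$. We regard it as a random variable on the compact group $(\QQ_S/\ZZ_S)^{n-1}$ with its Haar probability measure.

\begin{lemma}\label{variance}
We have
\[
\EE X_\T=\sum_{y\in\ZZ_S^{n-1}}m_\T(y)+O(1),\qquad
\Var X_\T\ll|\T|^{n-2}\big(\log(2|\T|)\big)^{|S|+1}.
\]
\end{lemma}

\begin{proof}
Write $X_\T=\sum_{y\in\ZZ_S^{n-1}}Y_y$, where
\[
Y_y(\theta)=\sum_{k\in\ZZ_S}F_\T(\theta\cdot y+k,\,y).
\]
Then $0\le Y_y\ll1$ by \eqref{bounds}, the term $Y_0$ is constant, and $Y_y=0$ unless $\|y\|_p\le C_pT_p$ for all $p$.

A continuous surjective homomorphism of compact groups preserves Haar probability measure. For $y\ne0$, the map $\theta\mapsto\theta\cdot y$ is onto $\QQ_S/\ZZ_S$. Thus $\EE Y_y=m_\T(y)$, which gives the formula for the mean. If $y,y'$ are linearly independent over $\QQ$, they are so over each $\QQ_p$, and $\theta\mapsto(\theta\cdot y,\theta\cdot y')$ is onto $(\QQ_S/\ZZ_S)^2$. In that case $Y_y$ and $Y_{y'}$ are independent. For nonzero parallel $y,y'$ we use the trivial bound
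\[
\Cov(Y_y,Y_{y'})\le\EE(Y_yY_{y'})\ll m_\T(y)\ll\|y\|_S^{-1}.
\]

It remains to sum this over parallel pairs. Multiplication by the integer $M=\prod_{p\in S_f}C_pT_p$ preserves $\|\cdot\|_S$. It takes the relevant vectors into $\ZZ^{n-1}\cap[-R,R]^{n-1}$, where $R=MC_\infty T_\infty\asymp|\T|$. Write $My=jz$, with $z\in\ZZ^{n-1}$ primitive and $1\le j\le R$. Then $\|y\|_S=|j|_S\|z\|_\infty$, and there are at most $2R/\|z\|_\infty$ choices of $y'$. Therefore
\[
\Var X_\T\ll R\sum_{0<\|z\|_\infty\le R}\frac1{\|z\|_\infty^2}\ \sum_{1\le j\le R}\frac1{|j|_S}.
\]
The sum over $z$ is $\ll\sum_{1\le h\le R}h^{n-4}\ll R^{n-3}\log R$. In the sum over $j$, write $j=j_0\prod_{p\in S_f}p^{k_p}$, where $j_0=|j|_S$ is the part of $j$ prime to $S_f$. Each $k_p$ takes $O(\log R)$ values, so this sum is $O((\log R)^{|S|})$.
\end{proof}

Recall that locally finite measures on $\QQ_S^n$ converge \emph{vaguely} if their integrals against every function in $C_c(\QQ_S^n)$ converge. We need two standard facts of measure theory (see \cite[Chapter 4]{Kal}).
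\begin{enumerate}
\item[(V1)] Vague convergence to a given locally finite measure can be tested on a fixed countable family $\mathcal F$ of nonnegative functions in $C_c(\QQ_S^n)$.
\item[(V2)] If $\nu_j\to\nu$ vaguely, then $\nu_j(f)\to\nu(f)$ for every bounded Borel function $f$ of bounded support which is continuous $\nu$-almost everywhere.
\end{enumerate}

Let $\mathcal I$ be the countable set of $S$-intervals whose real factor has rational endpoints. Let $\mathcal T$ be the set of those $\T$, with all $T_p\ge1$, for which $T_\infty$ is the cube of an integer. Define measures $\nu_{\q,\I,\T}$ by
\[
\nu_{\q,\I,\T}(f)=|\T|^{2-n}\sum_{v\in\ZZ_S^n}\omega_\q(v)\,\one_\I(\q(v))\,f(v/\tau).
\]
We call $\q$ \emph{good} if $\q(e_1)\in\QQ_S^\times$ and, for every $\I\in\mathcal I$,
\[
\nu_{\q,\I,\T}\longrightarrow\mu(\I)\,\nu_\q\quad\text{vaguely as }\T\to\infty\text{ in }\mathcal T.
\]

\begin{proposition}\label{generic}
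The form $\q^0\circ g$ is good for almost every $g\in\SL_n(\QQ_S)$.
\end{proposition}

\begin{proof}
Fix any $\q$ with $\q(e_1)\in\QQ_S^\times$. We first show that $\q\circ u_\theta$ is good for almost every $\theta\in D^{n-1}$. Let $\I\in\mathcal I$ and $f\in\mathcal F$. Since $n\ge3$, Lemma~\ref{variance} gives
\[
\EE\sum_{\T\in\mathcal T}\Big(\frac{X_\T-\EE X_\T}{|\T|^{n-2}}\Big)^2
\ll\sum_{\T\in\mathcal T}|\T|^{-1/2}
=\sum_{k\ge1}k^{-3/2}\prod_{p\in S_f}\frac1{1-p^{-1/2}}<\infty.
\]
So the series on the left converges almost surely, and its terms tend to $0$. By Lemma~\ref{variance} and \eqref{limit}, for almost every $\theta$,
\begin{equation}\label{as}
|\T|^{2-n}X_\T(\theta)\longrightarrow\mu(\I)\,\nu_\q(f)\qquad(\T\to\infty\text{ in }\mathcal T),
\end{equation}
simultaneously for all $\I\in\mathcal I$ and $f\in\mathcal F$.

The shear $u=u_\theta$ fixes $e_1$ and does not change the coordinate $y$. Hence $\partial_1(\q\circ u)=(\partial_1\q)\circ u$, and likewise $H_{\q\circ u}=H_\q\circ u$ and $\omega_{\q\circ u}=\omega_\q\circ u$. It follows that
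\[
\nu_{\q\circ u,\I,\T}(f\circ u)=|\T|^{2-n}X_\T(\theta),\qquad\nu_{\q\circ u}(f\circ u)=\nu_\q(f).
\]
By \eqref{as} and (V1), $u_*\nu_{\q\circ u,\I,\T}\to\mu(\I)\,u_*\nu_{\q\circ u}$ vaguely. As $u$ is a homeomorphism, $\q\circ u$ is good.

Let $B$ be the set of $g$ for which $\q^0\circ g$ is not good. It is a Borel set by (V1), because $\nu_{\q,\I,\T}(f)$ is a Borel function of $\q$, and so is $\nu_\q(f)$ by \eqref{limit}. For almost every $g$ we have $\q^0(ge_1)\in\QQ_S^\times$, since $g_p\mapsto g_pe_1$ is a submersion and the cone $q^0_p=0$ is null. Right invariance of Haar measure and Fubini's theorem now give
\[
\int_{\SL_n(\QQ_S)}\one_B(g)\,dg=\int_{\SL_n(\QQ_S)}\int_{D^{n-1}}\one_B(gu_\theta)\,d\theta\,dg=0.\qedhere
\]
\end{proof}

\section{The proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
For $0\le k\le(n-1)|S|$, choose a lower triangular matrix $\gamma_k\in\SL_n(\ZZ)$ with first column $(1,k,\dots,k^{n-1})$. Put $\q=\q^0\circ g$ and $\q_k=\q\circ\gamma_k$. By Proposition~\ref{generic}, all the forms $\q_k$ are good for almost every $g$. Fix such a $g$ and let
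\[
W(v)=\sum_k\omega_{\q_k}(\gamma_k^{-1}v).
\]

We claim that $W$ is bounded below on $U$ by a positive constant. By the chain rule,
\[
(\partial_1\q_k)(\gamma_k^{-1}v)=\sum_{i=1}^nk^{i-1}\,\partial_i\q(v).
\]
For $v\in U$, each $p$-component of the right side is a nonzero polynomial in $k$, because $q_p$ is nondegenerate. Each place thus excludes at most $n-1$ values of $k$. For some $k$ all components are therefore nonzero, and so $W(v)>0$. The function $W$ is continuous on $U$ and invariant under $\QQ_S^\times$, so it takes all its values on $U$ on the compact set $\{v:\|v\|_p=1\text{ for all }p\}$. This proves the claim.

Given an admissible $\Omega$, put $f=\one_\Omega/W$ on $U$ and $f=0$ elsewhere. Each $f\circ\gamma_k$ is bounded, has bounded support, and is continuous on $U\setminus\partial(\gamma_k^{-1}\Omega)$. By Lemma~\ref{cone} it is continuous $\nu_{\q_k}$-almost everywhere, and
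\[
\lambda_{\q,\Omega}:=\sum_k\nu_{\q_k}(f\circ\gamma_k)
\]
is finite and positive. Every nonzero vector of $\ZZ_S^n$ lies in $U$, and $\gamma_k\ZZ_S^n=\ZZ_S^n$. Hence
\[
\begin{split}
\sum_k\nu_{\q_k,\I,\T}(f\circ\gamma_k)
&=|\T|^{2-n}\sum_{v\in\ZZ_S^n}W(v)\,\one_\I(\q(v))\,f(v/\tau)\\
&=|\T|^{2-n}\big(\NT(\T)-\one_\I(0)\big).
\end{split}
\]
Since the $\q_k$ are good, (V2) gives
\begin{equation}\label{final}
|\T|^{2-n}\,\NT(\T)\longrightarrow\lambda_{\q,\Omega}\,\mu(\I)
\end{equation}
for $\I\in\mathcal I$, as $\T\to\infty$ in $\mathcal T$. The same identity holds with integrals over $\QQ_S^n$ in place of sums over $\ZZ_S^n$, and with $\VT(\T)$ in place of $\NT(\T)-\one_\I(0)$. The vague convergence needed in that case is the second equality in \eqref{limit}. So \eqref{final} also holds for $\VT(\T)$.

Finally, $\NT$ and $\VT$ are nondecreasing in $T_\infty$ and in $\I$. Any $T_\infty$ lies between two consecutive cubes, whose ratio tends to $1$. Any $\I$ lies between two members of $\mathcal I$ with measures arbitrarily close to $\mu(\I)$. Therefore both limits hold for every $S$-interval and for unrestricted $\T\to\infty$.
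\end{proof}

\end{document}
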